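\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathcal N}
\begin{document}

\title{Replication and Arbitrary Differentiation of Spots in a
Gray-Scott System with One Resource}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Replication and differentiation of spots, known from simulations of the
many-chemical Gray-Scott model, are proved to occur in that model. One resource
is enough. We construct reaction networks in which, for an open set of initial
conditions, a single spot divides into $2^n$ copies, which then differentiate
into a prescribed arrangement of types and keep those types forever. Any finite
number of types is possible, and the dynamics inside each can be prescribed,
up to a small error, to be those of any dissipative flow. Thus the four classes
of behavior found for random networks do not exhaust the model. The proof needs
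a large ratio of diffusion constants. The relation of the results to stem cells
is discussed.
\end{abstract}

The Gray-Scott (GS) model \cite{GS} supports spots that divide repeatedly
\cite{Pearson}. Takagi and Kaneko \cite{TK}, building on \cite{CB}, extended it
to a catalytic network with $P$ resources and $Q$ activators. In simulations of
random networks with $P=3$ and $Q=20$, they saw chemically diverse spots give
rise to spots with fixed-point dynamics. They sorted the outcomes into four
classes, remarked that differentiation is hard to obtain with few chemicals, and
asked which patterns become possible as the internal chemistry grows more complex.

The closest rigorous work on such networks concerns one stationary spot of
fixed composition \cite{WW}. Division in the GS model itself has been explained
through asymptotics and numerical bifurcation diagrams \cite{NU,KWW}. We know of
no published proof that a spot of the many-chemical model divides or
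differentiates. Here we prove both, and show that the resulting types can have
arbitrary internal dynamics.

We study the model of \cite{TK} with $P=1$, on $0<x<L$ with no-flux boundaries:
\begin{align*}
\partial_t u&=D_u\partial_x^2u+A(1-u)-u\rho,
\qquad \rho=\sum_{j,l=1}^QW_{jl}v_jv_l,\\
\partial_t v_j&=D_v\partial_x^2v_j-Bv_j+\Gamma_jv_j,
\qquad \Gamma_j=u\sum_{l=1}^QW_{jl}v_l .
\end{align*}
The network is the matrix $W\ge0$, and $\Gamma_j$ is the growth rate of chemical
$j$. Let $D$ be a small constant, fixed below, and put $\e^2=D_v/(BL^2)$ and
$\tau=DBL^2/D_u$. We measure $x,t,u,v,W$ in the units $L$, $1/B$, $\tau A/B$,
$A/(B\e)$, $B^3\e/(\tau A^2)$. The equations become
\begin{equation}\label{model}
\tau u_t=Du_{xx}+1-(A/B)\tau u-\e^{-1}u\rho,\qquad
(v_j)_t=\e^2(v_j)_{xx}-v_j+\Gamma_jv_j ,
\end{equation}
on $0<x<1$.

Two quantities describe a pattern. One is the total concentration
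$V=\sum_jv_j$. Its spots will have the shape
$w(y)=\frac32\,\mathrm{sech}^2(y/2)$, for which
\[
w''-w+w^2=0,\quad \int w=\int w^2=6,\quad \int w^3=\frac{36}5,\quad
\int w'^2=\frac65 .
\]
The other is the composition $v/V$. It will be governed by the replicator
equation of an $m\times m$ matrix $M$ on the simplex,
\begin{equation}\label{rep}
dp/ds=R(p),\qquad R_j(p)=p_j\big((Mp)_j-p\cdot Mp\big).
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it Fix $A,B,L>0$, $N=2^n$ and
$0<\eta<1/2$. Let (\ref{rep}) have a hyperbolic rest point $p^*$ in the open
simplex, and let $p^1,\dots,p^N$ lie on its unstable manifold. For all
sufficiently small $D_v$, and then all sufficiently large $D_u$, there are a
network with $Q=m+3n+2$, independent of the $p^i$, and a nonempty open set of
positive initial conditions whose solutions behave as follows, for some times
$0=t_0<t_1<\dots<t_n<T$.}\\
{\bf (i) division}\\
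{\it There are continuous paths $\xi_1(t),\dots,\xi_N(t)$ such that
\[
\Big|V(x,t)-\frac1{6N}\sum_{i=1}^Nw\Big(\frac{x-\xi_i(t)}\e\Big)\Big|\le\eta
\qquad\text{for all $x$ and all $t\ge0$}.
\]
At time $t_k$ the paths sit in equal groups at the centers of $2^k$ equal cells.
Between $t_k$ and $t_{k+1}$ each group splits into two halves, which move apart.
After $t_n$ the paths stay at the centers of the $N$ cells.}\\
{\bf (ii) replication}\\
{\it At each time $t_k$, one and the same chemical makes up at least the
fraction $1-2\eta$ of $V$ at every point.}\\
{\bf (iii) differentiation}\\
{\it For $t\ge T$, all but $m$ of the chemicals are below $\eta$. In the $i$th
cell these $m$ satisfy $|v-Vp_i(t)|\le\eta$, where
\[
|p_i(T)-p^i|\le\eta,\qquad |dp_i/ds-R(p_i)|\le\eta\quad\text{for all }t\ge T,
\]
and $s=\frac65\e^5t$.}

\medskip\noindent{\bf Theorem 2.} {\it Let $F_1,\dots,F_r$ be smooth vector
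fields on Euclidean spaces, with $F_\alpha$ pointing strictly inward on the
boundary of a compact smooth domain $\Omega_\alpha$. Dimension zero is allowed.
For every $\eta>0$ there is a matrix $M$ for which, for every $n$, one network of
Theorem 1 realizes every word $\alpha_1\dots\alpha_N$ in the following sense.
For all $t\ge T$, the $i$th spot consists, up to a fraction $\eta$, of chemicals
that belong to type $\alpha_i$ alone. A smooth function $z$ of its composition
stays in $\Omega_{\alpha_i}$ and, after a change of time, satisfies
$|\dot z-F_{\alpha_i}(z)|\le\eta$. A type of dimension zero is a single chemical.}

\medskip
The mechanism is as follows. Two chemicals that share the resource, but do not
catalyze each other, push one another out of a common spot. A third replaces them
in both daughters, and the mother's composition is then restored. After the last
division the spots leave the unstable composition $p^*$ in different directions.

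We now examine these steps in detail. Until the end of the proof of Theorem 1 we
set $\tau=0$. With $y=x/\e$ and $\sigma=\e/D$, the resource $u=\U[\rho]$ then solves
\begin{equation}\label{ell}
u_{yy}=\sigma(u\rho-\e),\qquad\text{so that}\quad
\int u\rho\,dy=1,\quad |u_y|\le\sigma .
\end{equation}
Norms and inner products are those of $L^2(dy)$. While $\int\rho\,dy$ lies
between positive constants, the Green function of this problem in the variable
$x$ is bounded uniformly in $\e$. Hence $u$ is bounded above and below, and $\U$
is smooth from $L^1(dy)$ to $L^\infty$, with uniform bounds. The $y$-derivatives
of its variations carry a factor $\e$. The constants $c,C,\nu>0$ do not depend on
$\e$. We choose $\eta$ first, then $D$, then $\e$.

\medskip\noindent{\bf (a) arrays of spots}\\
Consider one chemical with rate constant $\kappa\in[(2\eta)^n/2,2]$ and a
forcing $h$:
\begin{equation}\label{one}
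V_t=\N(V)+h,\qquad \N(V)=V_{yy}-V+\U[\kappa V^2]\,\kappa V^2 .
\end{equation}
Let $K\le N$, $\ell=1/K$ and $\xi_i^*=(i-\frac12)\ell$. For centers $\xi$ near
$\xi^*$, put $d=|\xi-\xi^*|$ and $d_i=\xi_{i+1}-\xi_i$, with $d_0=2\xi_1$ and
$d_K=2(1-\xi_K)$. Write $w_i$ for $w$ centered at $\xi_i$ and cut off at a fixed
distance in $x$.

\medskip\noindent{\bf Lemma 1.} {\it For small $D$ and then small $\e$, $\N$ has
a zero $V_*$ which is even about each $\xi_i^*$ and each cell edge, decays
exponentially away from the centers, and is continuous in $\kappa$. It is the
member $\xi=\xi^*$ of a family $V^\xi=\frac\ell6\sum_im_i(\xi)w_i+O(\e)$. Here
$m_i=1+O(d)$, and all $m_i=1$ if $d_{i-1}+d_i=2\ell$ for all $i$.

There is $c_0>0$ with the following property. If $V(0)=V^\xi+O(\e)$ with
$d\le c_0$, and $\|h\|\le\e^2$, then $V(t)=V^{\xi(t)}+O(\e)$ with
$d(t)\le d(0)+O(\e)$ for all $t\geq0$, and}
\begin{equation}\label{iss}
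\|V(t)-V_*\|\le\frac C\e e^{-c\e^2t}\|V(0)-V_*\|
+C\int_0^te^{-c\e^2(t-t')}\|h(t')\|\,dt' .
\end{equation}

The stability of such arrays is known \cite{IWW}, and the modulation method is
standard \cite{BDKP}. We give a proof because we need the constants. By parabolic
smoothing, corresponding bounds hold in $H^1$ and in the maximum norm.

\medskip\noindent{\it Proof.} Rescaling $u$ and $D$, we take $\kappa=1$.

{\it Coercivity.} On the line let
\[
\mathcal L\phi=\phi''-\phi+2w\phi-2w^2\textstyle\int w\phi\big/\int w^2 .
\]
Weinstein \cite{Weinstein} proved that the form of $\partial^2-1+2w$ is at most
$-\nu\|\cdot\|_{H^1}^2$ on functions orthogonal to $w$ and $w'$. Write
$\phi\perp w'$ as $kw+\phi^\perp$ with $\phi^\perp\perp w$. As in \cite{Wei},
the relation $(\partial^2-1+2w)w=w^2$ gives
\[
\langle\mathcal L\phi,\phi\rangle=-k^2\textstyle\int w^3
+\langle(\partial^2-1+2w)\phi^\perp,\phi^\perp\rangle\le-\nu\|\phi\|_{H^1}^2 .
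\]

On the scale $x$ the spots are point sinks. If $u$ has the values $\bar u_i$ at
the centers, the fluxes into spot $i$ from the right and left are
\[
J_i^+=\frac{d_i}2+D\frac{\bar u_{i+1}-\bar u_i}{d_i},\qquad
J_i^-=\frac{d_{i-1}}2+D\frac{\bar u_{i-1}-\bar u_i}{d_{i-1}},
\]
with $\bar u_0=\bar u_1$ and $\bar u_{K+1}=\bar u_K$. The spot $w_i/\bar u_i$
takes up the flux $6/\bar u_i$. We therefore define $m_i(\xi)$ by
$\bar u_i=6/(\ell m_i)$ and $\ell m_i=J_i^++J_i^-$. For small $D$ this system has
a smooth solution with the stated properties, and
\[
s_i:=\tfrac12(J_i^+-J_i^-)=\tfrac14(d_i-d_{i-1})+O(Dd).
\]

Perturb $V=\frac\ell6\sum m_iw_i+O(\e)$ by $r$. The variation of $u$ near spot
$i$ is $\tilde u_i+O(\e(1+|y|)\|r\|)$, with $y$ measured from the center. Up to
$O(\e\|r\|)$, the variation of the uptake is
$\tilde u_i\int_{\rm spot}V^2+2\int w_ir$. It equals the variation of
$J_i^++J_i^-$, which is $O(D\max|\tilde u_j|)$. So near each spot $\N'(V)$ agrees
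with $\mathcal L$ up to $O(D)+O(\e)$, and the first constant is independent of
$D$. A partition of unity with gradients $O(\e)$ now gives
\begin{equation}\label{coer}
\langle\N'(V)r,r\rangle\le-\nu\|r\|_{H^1}^2\qquad\text{if $r\perp w_i'$ for all $i$}.
\end{equation}

{\it The family.} At $\xi^*$ the residual of $\frac\ell6\sum w_i$ is $O(\e)$.
Functions with the symmetries of the array are orthogonal to the $w_i'$, so
(\ref{coer}) and the contraction principle give $V_*$. Positivity and exponential
decay follow from $(1-\partial_y^2)V_*=U_*V_*^2$, where $U_*=\U[V_*^2]$. To form
$V^\xi$, cut each spot out of $V_*$ with a smooth cutoff of fixed width in $x$,
move it to $\xi_i$, and multiply it by $m_i$. The exponentially small rest of
$V_*$ is left in place.

Near $\xi_i$, the function $u=\U[(V^\xi)^2]$ solves an equation (\ref{ell}) that
involves only $m_i$. It is determined there by its central value and slope.
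Between the spots it is a parabola, up to exponentially small terms. Matching
gives a linear system for these $2K$ numbers. This system agrees with the
point-sink problem up to $O(\e)$, as do its $\xi$-derivatives. Hence, near spot $i$,
\[
u=\bar u_i+\sigma s_iy+\big[\text{even function of size }O(\e(1+|y|))\big]
+O(\e^2(1+y^2)),
\]
and the expansion may be differentiated in $\xi$. The residual there is
$m_i(m_iu-U_*)V_*^2$, with $U_*$ and $V_*$ recentered. It vanishes exactly at
$\xi^*$. Since $\int yw^2w'=-12/5$,
\[
\|\N(V^\xi)\|\le C\e d,\qquad
\langle\N(V^\xi),w_i'\rangle=-\tfrac{12}5\sigma s_i(m_i\ell/6)^2+O(\e^2d).
\]

{\it Dynamics.} Write $V=V^\xi+r$ with $r\perp w_i'$, and suppose $\|r\|=O(\e)$.
The terms quadratic in $r$ are $O(\|r\|^2)$ in $L^1+L^2$. We have
$\langle\N'r,w_i'\rangle=O(\e\|r\|)$, because $(\partial^2-1+2w)w'=0$ and
$\int w^2w'=0$. Also
$\partial_{\xi_i}V^\xi=-\e^{-1}(m_i\ell/6)w_i'+O(1)$. Pairing (\ref{one}) with
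$w_i'$ and with $r$ gives
\begin{align*}
\dot\xi_i/\e&=\tfrac13\sigma\ell m_is_i+O(\e^2d+\e\|r\|+\|h\|),\\
\tfrac d{dt}\|r\|&\le-\nu\|r\|+C(\e d+\|h\|).
\end{align*}
The second line keeps $\|r\|=O(\e)$. The map
$\xi-\xi^*\mapsto(d_i-d_{i-1})_i$ is a negative definite discrete Laplacian. So
for small $D$ and $c_0$,
\[
\dot d\le-c\e^2d+C(\e^2\|r\|+\e\|h\|).
\]
For a small constant $\beta$, the quantity $E=d/\e+\beta\|r\|$ therefore
satisfies $\dot E\le-c\e^2E+C\|h\|$. Since
$c\|V-V_*\|\le E\le C\e^{-1}\|V-V_*\|$, the lemma follows. $\Box$

\medskip\noindent{\bf (b) division of a spot}\\
Take two chemicals $a,b$ with $\Gamma_a=2\kappa ua$ and $\Gamma_b=2\kappa ub$.
The state $a=b=V_*/2$ is an equilibrium.

\medskip\noindent{\bf Lemma 2.} {\it Let $c_1>0$ be small. There is a solution
on $-\infty<t\le0$ that tends exponentially to this equilibrium as
$t\to-\infty$, with the following form. In each cell, up to $O(\e)$, $a$ and $b$
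are spots $\frac\ell{12}w$ at distance $\e\zeta(t)$ on opposite sides of the
center. The distance $\e\zeta$ increases from $0$ to $\ell/4-c_1$, and
$\dot\zeta=O(\e)$.}

\medskip\noindent{\it Proof.} Take $\kappa=1$. We work in one cell with no-flux
boundaries, and extend the solution by reflection afterwards. Put the origin at
the center and impose $b(y)=a(-y)$. Then $z=2a$ solves
\[
z_t=z_{yy}-z+uz^2,\qquad \rho=\tfrac12\big(z(y)^2+z(-y)^2\big).
\]
As $u$ is even, the uptake $\int uz^2\,dy$ equals $\ell$ exactly. This fixes the
variation of $u$ at the spot, so that the linearization is $\mathcal L+O(\e)$ and
(\ref{coer}) holds.

Let $z^\zeta$ be $V_*$ with its spot moved by $\zeta$, as in Lemma 1. Put
$H(y)=\int_0^yw^2$. Integrating (\ref{ell}) from the origin, we find
\[
u_y=\sigma\Big[\frac\ell{12}\big(H(y-\zeta)+H(y+\zeta)\big)-\e y\Big]+O(\e^2),
\]
and $u=6/\ell+O(\e)$ at the spot. These estimates may be differentiated in
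$\zeta$. The residual of $z^\zeta$ vanishes exactly at $\zeta=0$, so it is
$O(\e\hat\zeta)$, where $\hat\zeta=\min(\zeta,1)$. For the same reason, the error
in its projection on $w'$ is $O(\e^2\hat\zeta)$. Write $z=z^\zeta+r$, with $r$
orthogonal to the recentered $w'$, and use
$\int uw^2w'=-\frac13\int u_yw^3$. As before we obtain
\begin{align*}
\dot\zeta&=\frac{\sigma\ell}3\Big[\frac\ell{12}\bar H(2\zeta)-\e\zeta\Big]
+O(\e^2\hat\zeta+\e\|r\|),\\
\tfrac d{dt}\|r\|&\le-\nu\|r\|+C\e\hat\zeta,
\end{align*}
where $\bar H(q)=\int H(y+q)w^3\,dy/\int w^3$. This function is odd, has positive
derivative, and tends to $3$. The bracket is thus at least $c\hat\zeta$ for
$0\le\e\zeta\le\ell/4-c_1$.

It follows that a region $\|r\|\le C_1\e\hat\zeta$ is forward invariant, and that
$\dot\zeta\ge c\e\hat\zeta$ in it. Start with $r=0$ and $\zeta=\zeta_0>0$, and
shift time so that $\e\zeta(0)=\ell/4-c_1$. As $\zeta_0\to0$, parabolic
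compactness gives a limit defined for all $t\le0$. In the limit $\zeta$ and $r$
decay exponentially as $t\to-\infty$. $\Box$

\medskip
To join orbits that meet at an unstable equilibrium, we use a form of the
inclination lemma \cite{Palis}. We prove it here, as we do not assume
hyperbolicity.

\medskip\noindent{\bf Lemma 3.} {\it Fix $\e$ and a network. Suppose that a
solution with strictly positive data tends exponentially to an equilibrium $S$
with $\rho\not\equiv0$. Suppose that a second solution, defined for $t\le0$, tends
exponentially to $S$ as $t\to-\infty$. Then there are positive solutions that
follow the first from its start for a long time, and then the second up to its
time $0$, with arbitrarily small uniform error.}

\medskip\noindent{\it Proof.} Let $\Phi$ be the time-one map on continuous
functions, and let $e^{-b|t|}$ bound both rates of convergence. The operator
$\mathsf A=\Phi'(S)$ is compact. Choose $\lambda\in(1,e^b)$ not equal to the
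modulus of an eigenvalue. Split the space at this radius into a
finite-dimensional part $u$ and a part $s$.

The linearized equation is a heat equation plus a bounded operator. By backward
uniqueness for its adjoint \cite{BT}, the derivative of $\Phi^k$ has dense range.
Fix $k$ so large that both solutions are very near $S$ for $|t|\ge k$. By density,
the image under $\Phi^k$ of any neighborhood of the first initial condition
contains a small graph $e^s=f(e^u)$. Here $e$ is the deviation from the first
solution, $f(0)=0$ and ${\rm Lip}f\le1$.

Let $q_0,\dots,q_{2J}$ be the first solution at the times $k,\dots,k+J-1$,
followed by the second at the times $-k-J,\dots,-k$. Deviations from this sequence
obey $e_{j+1}=\mathsf Ae_j+G_j(e_j)$. Each $G_j$ has a small Lipschitz constant,
and $G_j(0)=0$ except that $G_{J-1}(0)=O(e^{-bJ})$. Consider
\[
e_j^u=-\sum_{i=j}^{2J-1}\mathsf A^{j-1-i}G_i^u(e_i),\qquad
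e_j^s=\mathsf A^jf(e_0^u)+\sum_{i<j}\mathsf A^{j-1-i}G_i^s(e_i),
\]
with the first formula substituted for $e_0^u$ in the second. This is a
contraction in the norm $\max_j\lambda^{J-j}|e_j|$, uniformly in $J$. Its fixed
point is a true orbit starting on the graph, and
$|e_j|\le C(\lambda e^{-b})^J\to0$. Continuity covers the last $k$ steps. $\Box$

\medskip\noindent{\bf (c) the replication cycle}\\
The chemicals are $X$; $\mathsf c_0,\dots,\mathsf c_n$; the pairs $a_k,b_k$ for
$0\le k<n$; and $v_1,\dots,v_m$. Write $W(j,l)$ for the rate at which $l$
catalyzes $j$. Adding constants to the columns of $M$ does not change $R$, so we
assume $Mp^*=0$. Put $\kappa_k=(2\eta)^k$, $\gamma_k=\kappa_k/\eta$ and
$\delta=\e^5$. Let $\delta_0$ be very small, depending on $\e$. The nonzero rates
are
\begin{gather*}
W(\mathsf c_k,\mathsf c_k)=\gamma_k,\qquad
W(X,\mathsf c_k)=\gamma_k+\delta_0(1-\eta),\qquad
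W(\mathsf c_k,X)=\delta_0\eta,\\
W(a_k,\mathsf c_k)=W(b_k,\mathsf c_k)=2\gamma_k,\qquad
W(a_k,a_k)=W(b_k,b_k)=2\kappa_k,\\
W(\mathsf c_{k+1},a_k)=W(\mathsf c_{k+1},b_k)=4\kappa_k,\\
W(v_j,\mathsf c_n)=2\gamma_n,\qquad W(v_j,v_l)=\kappa_n(1+\delta M_{jl}).
\end{gather*}
Let $S_k$ be the state $X=(1-\eta)V_*$, $\mathsf c_k=\eta V_*$, with the other
chemicals absent. Here $V_*$ has $2^k$ spots and rate
$\kappa_k+\delta_0\eta(1-\eta)$. Direct substitution shows that $S_k$ is an
equilibrium.

We claim that, using only $X$, the $\mathsf c_j$ with $j\le k$, and the pairs with
$j<k$, there is a positive solution that starts arbitrarily near $S_0$, makes $k$
rounds of division, and tends to $S_k$. For $k=0$ take $S_0$ itself. In the
induction $\e$ is fixed, so constants may depend on it, and $\theta$ denotes a
number that we can make as small as we wish. We use three facts.
\begin{itemize}
\item By the maximum principle, $\log\max(v_j/v_l)$ grows at a rate at most
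$\max(\Gamma_j-\Gamma_l)$. Near an array, $u$ and $V$ have positive lower bounds.
\item Call the chemicals of earlier rounds {\it spent}. They are catalyzed only by
each other and, at rate $\delta_0\eta$, by $X$. Once they are small, their growth
rates are below $1/2$, and they are $O(\theta e^{-t/2})$ from then on.
\item A new chemical with small enough initial data changes the solution
arbitrarily little on any given time interval.
\end{itemize}
Write $\kappa,\gamma,a,b,\mathsf c$ for the quantities with index $k$, and
$\mathsf c'=\mathsf c_{k+1}$.

{\it Step 1: the pair takes over.} Wait until the solution is within $\theta$ of
$S_k$. Add small initial data $a=b>0$; this equality persists. Put $Y=a+b$ and
$q=\mathsf c/(X+\mathsf c)$. Up to spent terms,
\begin{equation}\label{q}
\Gamma_{\mathsf c}-\Gamma_X=\delta_0u(X+\mathsf c)(\eta-q).
\end{equation}
Hence $q=\eta+O(\theta)$ at all later times. Again up to spent terms,
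\[
\rho=\gamma\mathsf c(X+\mathsf c)+\delta_0X\mathsf c+2\gamma\mathsf cY+\kappa Y^2
=\kappa V^2+O\big((\theta+\delta_0)(X+\mathsf c)\big).
\]
By Lemma 1, $V$ stays near $V_*$. The rate
$\Gamma_Y=u(2\gamma\mathsf c+\kappa Y)$ exceeds both $\Gamma_X$ and
$\Gamma_{\mathsf c}$ by at least $\kappa uV/2$. So $X$ and $\mathsf c$ decay
exponentially. By (\ref{iss}), the solution tends exponentially to $a=b=V_*/2$.

{\it Step 2: division.} By Lemmas 2 and 3, a small change of the initial data
makes the solution follow the dividing orbit to its end. At that moment, if $c_1$
is small, $V$ satisfies the hypothesis of Lemma 1 with $2^{k+1}$ spots and rate
$2\kappa$. From then on, whether or not $\mathsf c'$ is present,
\[
\rho=2\kappa V^2-4\kappa ab+O(X+\mathsf c+\text{spent}).
\]

We must show that $ab$ stays small; here constants are independent of $\e$. Let
$I$ be a component of the union of the new cells that hold $a$, and let $I^+$ be
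its $\ell/16$-neighborhood, where $\ell=2^{-k}$. During the last $1/\e$ time units
of the dividing orbit, $b=O(\e)$ on $I^+$. While Lemma 1 applies, $V=O(\e)$ at the
interior endpoints of $I^+$. On $I^+$ the rate
$\Gamma_b=u(2\kappa b+2\gamma\mathsf c)$ is below $1/2$ as long as $b$ is small.
The maximum principle thus keeps $b=O(\e)$ there. Comparison with a $\cosh$
barrier then gives $b\le Ce^{-c/\e}$ on $I$. The same holds with $a$ and $b$
exchanged. Hence $ab\le Ce^{-c/\e}$, and Lemma 1 continues to apply. We wait until
$V$ is within $\e^3$ of the new array, and $X$, $\mathsf c$ and the spent
chemicals are very small.

{\it Step 3: the daughters become alike.} Add small initial data for
$\mathsf c'$. Its growth rate is at least $u(4\kappa(a+b)+2\kappa\mathsf c')$.
This exceeds $\Gamma_a$ and $\Gamma_b$ by at least $\kappa uV$, so
$(a+b)/\mathsf c'$ decays exponentially. The chemical $X$ keeps decaying until
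$\max\mathsf c'$ reaches a fixed small threshold. One time unit later,
$\min\mathsf c'$ has a lower bound independent of its initial size. So
$a+b\le\theta$ after a further bounded time. If we waited long enough in Step 2,
then $X\le\theta$ still holds. Now $a$, $b$ and $\mathsf c$ are spent.

{\it Step 4: the composition is restored.} Put $\tilde V=X+\mathsf c'$ and
$q=\mathsf c'/\tilde V$. Initially $q=1-O(\theta)$. By (\ref{q}),
\[
q_t=q_{yy}+2\frac{\tilde V_y}{\tilde V}q_y
+q(1-q)\big[\delta_0u\tilde V(\eta-q)+O(\theta e^{-t/2})\big].
\]
The drift is bounded independently of $\delta_0$. By the Harnack inequality, the
diffusion reduces the oscillation of $q$ by a fixed factor in unit time. Thus on
any time window of fixed length, $q$ is constant up to $O(\delta_0+\theta)$. Also
$q\ge\eta/2$ by comparison.

Now $\rho=2\kappa qV^2+O(\delta_0+\theta)$. Choose the window so that the
coefficient of $\|V(0)-V_*\|$ in (\ref{iss}) is below $1/2$ at its end. Apply
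Lemma 1 on each window, with the current rate $2\kappa q$. Since $V_*$ is
continuous in the rate, $V$ stays near the array for all time if $\delta_0$ and
$\theta$ are small. By comparison, $q\to\eta$ uniformly. As
$2\kappa\eta=\kappa_{k+1}$, (\ref{iss}) shows that the solution tends to $S_{k+1}$.

This proves the claim. Throughout, $V$ has the form stated in (i), with error
$O(c_0+\e)$, and we may take $c_0$ as small as we like. The passages near the
$S_k$ give (ii).

\medskip\noindent{\bf (d) differentiation}\\
Add the last $m$ chemicals with small initial data in the exact ratio $p^*$.
Because $Mp^*=0$, this ratio persists, and their sum behaves just like $Y$ in
Step 1. The solution tends exponentially to the equilibrium $S^*$ given by
$v=p^*V_*$, with $N$ spots. All other chemicals are now spent.

From here on $v$ is the vector of these $m$ chemicals and $V$ is their sum. We
rescale so that $\kappa_n=1$. Then
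\[
v_t=v_{yy}-v+gv+\delta u\,v\circ Mv ,
\]
where $\circ$ is the componentwise product and $g$ is common to all components.
Up to spent terms, $g=uV$ and $\rho=V^2+\delta\,v\cdot Mv$. Put
$\Delta=\delta/\e^2=\e^3$. If $V$ starts within $\e\Delta$ of $V_*$, Lemma 1 keeps
$V-V_*=O(\Delta)$ in $H^1$ and $g-U_*V_*=O(\Delta)$ uniformly, for all time.

Let $\chi_i$ be a smooth partition of unity in $x$ that changes only near the cell
edges. Define $p_i(t)$ and $\phi$ by
\[
v=\tilde pV+\phi,\qquad \tilde p=\sum_i\chi_ip_i,\qquad
\langle\phi,\chi_iV_*\rangle=0 .
\]
Each $p_i$ has sum one, and lies in the simplex up to an exponentially small
error. Put $\pi=(p_i-p^*)_{i\le N}$.

\medskip\noindent{\bf Lemma 4.} {\it For such solutions,}
\[
\tfrac d{dt}\|\phi\|\le-\nu\|\phi\|+C\Delta|\pi|,\qquad
\dot p_i=\tfrac65\delta R(p_i)+O(\e\delta|\pi|+\Delta\|\phi\|).
\]

\noindent{\it Proof.} Subtracting the equation for $\tilde pV$ gives
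\[
\phi_t=\phi_{yy}-\phi+g\phi+\delta u\big(V^2R(\tilde p)+O(V|\phi|)\big)
-\tilde p_tV+2\tilde p_yV_y+\tilde p_{yy}V .
\]
The operator $L_0=\partial_y^2-1+U_*V_*$ annihilates $V_*$, and hence each
$\chi_iV_*$ up to an exponentially small error. On the line,
$\partial^2-1+w$ has the simple top eigenvalue $0$, with eigenfunction $w$, and
the next eigenvalue is $-3/4$. By localization, $L_0\le-\nu$ on the functions
orthogonal to all $\chi_iV_*$.

The last two terms in the equation are $O(\Delta|\pi|)$. They are supported where
$V_*$ is exponentially small. Also $R(p_i)=O(|\pi|)$ and $uV=w_i+O(\e)$ near spot
$i$. Pairing with $\chi_iV_*$ gives the equation for $p_i$, with the coefficient
$\int w^3/\int w^2=6/5$. Pairing with $\phi$ gives the inequality. $\Box$

\medskip
Since $\Delta^2=\e\delta$, a cone $\|\phi\|\le C_1\Delta|\pi|$ is forward
invariant, and in it
\begin{equation}\label{red}
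dp_i/ds=R(p_i)+O(\e|\pi|).
\end{equation}
Likewise $\|\phi\|=O(\Delta)$ is preserved, and it gives (\ref{red}) with error
$O(\e)$ for all time.

It remains to reach the points $p^i$. If they all equal $p^*$, we stop near
$S^*$. Otherwise, split $\pi$ into unstable and stable parts, with adapted
Euclidean norms. Fix a small $r_0$, and take the spent chemicals to be zero. While
$|\pi^u|\le r_0$, equation (\ref{red}) preserves $|\pi^s|\le|\pi^u|$ and makes
$|\pi^u|$ grow exponentially. Start from $V=V_*$, $\phi=0$, $\pi^s=0$, with
$\pi^u$ on a sphere of radius $r<r_0$. The map to the exit value of $\pi^u$ on the
sphere of radius $r_0$ is continuous. The flow makes it homotopic to a dilation,
so it has degree one and is onto.

Fix an exit value and let $r\to0$. Compactness gives a solution on $t\le0$ along
which $\pi$ and $\phi$ decay exponentially backward in time. So does $V-V_*$, by
(\ref{iss}), because $v\cdot Mv=v\cdot M(v-p^*V)$. As $\e\to0$, the exit point
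approaches the local unstable manifold of the product of $N$ copies of
(\ref{rep}). This manifold is a graph over $\pi^u$. Choose the exit value of the
exact orbit through $(p^1,\dots,p^N)$. After a further bounded interval of $s$,
each $p_i$ is within $o(1)$ of $p^i$. Lemma 3 joins this orbit to the solution
that came from one spot. This proves (iii) for $\tau=0$.

Now let $\tau>0$, and write $u=\U[\rho]+\omega$. Near the solution just
constructed, and later near $V_*$, the function $u$ is bounded. So $\rho$ is
uniformly continuous in $t$, independently of $\tau$. In the time $t/\tau$, the
first equation of (\ref{model}) is linear and exponentially stable, with slowly
varying coefficients. Hence $\sup|\omega|\le C\sup|\omega(0)|+o(1)$ as $\tau\to0$.

By Gronwall's inequality, the solutions with $\omega(0)=0$ converge on $[0,T]$ to
the one constructed above. From its passage near $S^*$ onward, Lemmas 1 and 4
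tolerate an error $|\omega|\le\delta$. Together with the bound on $\omega$, they
continue the solution for all time. Only strict inequalities on a finite time
interval are required of the initial data, so these hold on an open set. Theorem 1
is proved. $\Box$

\medskip\noindent{\bf (e) arbitrary types}\\
We prove Theorem 2. The realization of $F$ must survive the persistent error in
(\ref{red}), so we need an open trapping region. We first treat one field $F$ on
$\Omega\subset\mathbb R^{d}$, where $d$ now denotes the dimension.

Move $\Omega$ into the open positive orthant. Choose smooth functions $f_j$ so
that the field $(2z_jf_j(z))_j$ equals $F$ near $\Omega$, all $f_j=1$ near $0$,
and some positive orbit leaving $0$ enters the interior of $\Omega$. On
$\mathbb C^d$ put
\[
G_j(Z)=Z_jf_j(|Z_1|^2,\dots,|Z_d|^2).
\]
On a large ball, $-iG$ can be approximated in $C^1$ by a finite sum
$\sum_lC_l\log\ell_l(Z)$. Here $C_l\in\mathbb C^d$, and the $\ell_l=1+b_l\cdot Z$
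are real affine functions with values in $[1/2,3/2]$. Indeed, the derivatives of
$\log(1+b\cdot Z)$ in $b$ at $b=0$ give all nonconstant monomials, and $G(0)=0$.

For small $\mu$, consider
\begin{equation}\label{lv}
\dot Y=iY+\sum_lC_l\big(\ell_l(Y)-y_l\big),\qquad
\mu\dot y_l=y_l\big(\ell_l(Y)-y_l\big).
\end{equation}
The variable $Z=Y-\mu\sum_lC_l\log y_l$ satisfies the exact equation
\[
\dot Z=iY=iZ+i\mu\sum_lC_l\log y_l .
\]
The region $|y-\ell(Y)|\le C\mu$ is strictly attracting for large $C$. In it
$\dot Z=iZ+\mu(G(Z)+\text{small})$, so the variables $z_j=|Z_j|^2$ obey
$\dot z=\mu(F(z)+\text{small})$ near $\Omega$. Adding the condition $z\in\Omega$
thus gives a strictly trapping region.

By Fenichel's theorem \cite{Fenichel} there is an attracting slow manifold, on
which the equation for $Z$ holds with an error that is small in $C^1$. As $G(Z)=Z$
near zero, the rest point $Y=0$, $y=1$ is hyperbolic. Its unstable manifold
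contains a ball of fixed radius in the slow manifold, and so it enters the
trapping region.

On the right sides of (\ref{lv}), replace each real component $Y_j$ by
$(e^{\vartheta Y_j}-1)/\vartheta$. For small $\vartheta$ this is a $C^1$-small
change, which preserves all these properties. In the variables
$e^{\vartheta Y_j}$ and $y_l$, the system is now of Lotka-Volterra form. By
\cite[Theorem 7.5.1]{HS}, it is a replicator equation with one more species, up to
a diffeomorphism and a positive change of time.

For each type $\alpha$ this gives a matrix $M_\alpha$, with replicator field
$R_\alpha$ and rest point $q_\alpha^*$. We normalize it so that
$M_\alpha q_\alpha^*=0$. For dimension zero take the $1\times1$ matrix $0$. Let
$M$ be block diagonal, with blocks obtained by adding a large $\Lambda$ to every
entry of $M_\alpha$. Let $n_\alpha$ be the share of block $\alpha$ and $q_\alpha$
its internal composition. Equation (\ref{rep}) becomes
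\[
\dot q_\alpha=n_\alpha R_\alpha(q_\alpha),\qquad
\dot n_\alpha=n_\alpha\sum_\beta n_\beta
(n_\alpha\Lambda_\alpha-n_\beta\Lambda_\beta),
\]
where $\Lambda_\alpha=\Lambda+q_\alpha\cdot M_\alpha q_\alpha\in
[\Lambda/2,2\Lambda]$. Thus $n_\alpha\to1$ exponentially once $n_\alpha>0.9$.

The point $p^*$ with $n_\alpha=1/r$ and $q_\alpha=q_\alpha^*$ is hyperbolic, and it
repels in all the $n$ directions. Its unstable manifold contains an orbit on which
all $q_\beta=q_\beta^*$ and $n_\alpha\to1$. Displace $q_\alpha$ slightly along the
unstable orbit found above. The new orbit still lies in the unstable manifold and
still reaches $n_\alpha>0.9$. It then enters the trapping region of type $\alpha$.
Take $p^i$ well inside the trapping region of type $\alpha_i$, with $n_{\alpha_i}$
near one, and apply Theorem 1 with a small enough accuracy. Small errors cannot
carry $p_i$ out of a strictly trapping region. This proves Theorem 2. $\Box$

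\medskip
These results give exact counterparts of the stem-cell behavior described in
\cite{TK}, and in models that assume the cells from the outset \cite{KY,FK}. The
composition $p^*$ is multipotent, and entry into a trapping region is
irreversible. For example, let $M$ be the identity. Then $p^*$ is the uniform
mixture, its unstable manifold is the whole open simplex, and the stable types are
the pure chemicals. The diversity $-\sum_jp_j\log p_j$ of each spot falls from
$\log m$ to nearly zero. With $m=2$ and $n=1$, seven activators suffice for one
spot to produce two different daughters. If the array is already present, Lemma 4
shows that two activators support every arrangement of two types.

Theorem 2 also supplies chaotic types. Suppose that a return map of $F$ stretches
a box twice across itself. Take an arc of arrays, prepared as in Lemma 4, along
which $z$ in one spot crosses the box. At the next return, two subarcs cross it
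again, one through each half, since this property needs only $C^0$ accuracy
\cite{horseshoe}. Nested subarcs then give solutions of (\ref{model}) with every
itinerary. Any number of such types can stand next to oscillatory and pure types
in any order, whereas the patterns in \cite{TK} have inner and outer types, or
chaotic spots at regular intervals.

As for the parameters, $A$ and $B$ are arbitrary, and the conclusions persist
under small nonnegative changes of $W$, by the last argument in (d). There are,
however, three limitations. First, the networks are designed and $D_u/D_v$ is very
large, so nothing is proved about the random networks of \cite{TK} at
$D_u/D_v=100$. Second, the open set of initial conditions is very thin. Each
division passes a saddle at which $a$ or $b$ could instead take the whole spot, so
this is not the robust splitting seen in GS simulations. The final differentiated
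patterns are stable against small perturbations. Third, all the divisions come
before the differentiation, and the numbers of spots of each type are not
regulated.

Since Turing \cite{Turing}, it has been asked how much of development reaction and
diffusion can produce alone. Specially built reaction-diffusion systems can
generate arbitrary patterns \cite{waves}, and can simulate Turing machines in
their spatially uniform states \cite{CR}. Lotka-Volterra and replicator equations
are known to reproduce arbitrary flows on invariant submanifolds or for finite
times \cite{KV,AFP}, and (e) follows that line of thought, with an open trapping
region added. In the present work the reaction law is the fixed cubic mass-action
law of the GS model. The cells are formed and multiplied by that law, and each
carries its own prescribed dynamics for all time. It remains open whether a second
resource can make the division robust as well.

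\end{document}
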